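\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\de}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\CR}{C\!R}

\title{Folding of branchings by chain homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gaucher proved that the negative folding operator acts as the identity on the
reduced branching complex of a strict globular $\omega$-category. We give a
short proof of this theorem. We show directly that two branching cubes with the
same interior are equal in the reduced complex, so the folding operator never
has to be decomposed. The argument is an induction on the dimension. It uses one
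prism formula and one chain homotopy, which retracts the cylinder over a globe
onto the globe of the next dimension.
\end{abstract}

\section{Introduction}

In the geometric approach to concurrency of Pratt \cite{Pratt} and Goubault
\cite{HDA}, an $n$-cube stands for $n$ transitions running at the same time. The
places where execution paths branch are detected by the alternating sum $\de^-$
of the negative faces of the cubes. The resulting homology should not depend on
the way an automaton is cut into cubes. For instance, a transition $u$ and a
longer path $u*_0v$ leave their initial state in the same direction, and they
should contribute the same class.

Gaucher \cite{Gau,Coin} handles this by passing to the cubical nerve of an
$\omega$-category. The nerve contains \emph{thin} cubes, whose interior has lower
dimension than the cube itself, and one thin square has $u$ and $u*_0v$ as its
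negative faces. Dividing by the thin cubes and their boundaries gives the
\emph{reduced branching complex}. The \emph{negative folding operator} $\Phi_n^-$
replaces an $n$-cube by a standard cube with the same interior. The main theorem
of \cite{Coin} says that $\Phi_n^-$ induces the identity of the reduced complex.
It underlies the study of compositions and the invariance results of that paper,
and it later became one of the axioms for a regular cut \cite{sglob}.

The proof in \cite[Sections 6--8]{Coin} first characterizes the folded cubes by
their faces. It then establishes twenty commutation relations for three families
of operators ${}^v\psi_i^-$, ${}^h\psi_i^-$ and $\theta_i^-$, and uses them to write
$\Phi_n^-$ as a composite of these operators. Finally it treats each family by
exhibiting a thin cube, which has dimension four in the case of $\theta_i^-$. We
are not aware of another proof in the literature.

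The proof below needs neither the characterization nor the decomposition, and it
uses no composition of cubes. It rests on three ideas.
\begin{enumerate}
\item It is enough to connect the identity of the $n$-cube, by thin cubes, to
\emph{some} map which factors through the $n$-globe. The class of a cube then
depends only on its interior (Theorem~\ref{main}), and Gaucher's theorem follows
(Corollary~\ref{identity}).
\item A positive chain homotopy which fixes the initial state and avoids the top
cell can be cut into $n$ thin cubes, all given by one formula
(Proposition~\ref{prism}).
\item Once $n-1$ of the coordinates have been folded, what is left is the
cylinder over an $(n-1)$-globe. A single homotopy of the above kind folds it
(Proposition~\ref{cylinder}).
\end{enumerate}

Several ingredients come from earlier work. Folding originates with Brown and
Higgins \cite{BH}. That the globe is a retract of the cube is shown by Al-Agl,
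Brown and Steiner \cite[Proposition 3.2]{ABS}; see also \cite{Campion} for
retractions of cubes built by induction. The description of cubes by chain
complexes is due to Steiner \cite{Steiner}, who used chain homotopies to
construct thin fillers in \cite{Thin}. Proposition~\ref{prism} is a version for
branching cubes of the classical prism operator. Its closest relative is the
simplicial homotopy of Street nerves which Ara and Maltsiniotis attach to an
oplax transformation \cite[Appendix A]{AM}. The device of comparing two cubes
through a thin cube with only two non-thin negative faces, and of shifting
indices afterwards, is Gaucher's \cite[Section 8]{Coin}. Apart from the
definitions of the objects involved, the only result we import is Steiner's
description of the cube (Theorem~\ref{steiner}).

Section~\ref{prel} fixes the language of chain complexes. Sections~\ref{reduced}
and~\ref{folding} recall the two objects which appear in the theorem. The proof
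occupies the remaining three sections: the prism formula is in
Section~\ref{moves}, the homotopy of the cylinder in Section~\ref{globes}, and the
induction in Section~\ref{comparison}.

\section{Preliminaries : chain complex, cube and globe}\label{prel}

All $\omega$-categories are strict and globular. We write $s_k=d_k^-$ and
$t_k=d_k^+$ for the source and target maps and $*_k$ for the compositions. An
$n$-morphism is a morphism of dimension exactly $n$.

\begin{defn}
A \emph{based complex} is a chain complex $(K,\de)$ of free abelian groups in
degrees $\geq 0$ with a chosen basis, such that the coefficients of the boundary
of every $1$-chain add up to zero. The basis elements of degree $0$ are its
\emph{vertices}. A chain is \emph{positive} if all its coefficients are $\geq 0$,
and a linear map is \emph{positive} if it preserves positive chains. A
\emph{morphism} of based complexes is a positive chain map which sends vertices to
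vertices.
\end{defn}

Steiner \cite[Definition 2.8]{Steiner} associates to $K$ an $\omega$-category
$\nu K$. Its elements are the sequences $z=(z_0^-,z_0^+,z_1^-,z_1^+,\dots)$, where
the $z_k^\pm$ are positive $k$-chains, almost all zero, the $z_0^\pm$ are
vertices, and
\[\de z_{k+1}^-=\de z_{k+1}^+=z_k^+-z_k^-.\]
The operations are
\[d_k^\alpha z=(z_0^-,z_0^+,\dots,z_{k-1}^-,z_{k-1}^+,z_k^\alpha,z_k^\alpha,0,0,\dots),
\qquad z*_kz'=z-t_kz+z'.\]
A morphism $f$ of based complexes, applied term by term, gives an
$\omega$-functor $\nu f$.

\subsection{The cube}

Let $Q$ have two vertices $a,b$ and one basis element $e$ of degree $1$, with
$\de e=b-a$. Let $Q^n$ be its $n$-th tensor power. The basis of $Q^n$ consists of
the words of length $n$ in $a,e,b$, the degree $|w|$ of a word $w$ is its number
of letters $e$, and
\[\de(vw)=(\de v)w+(-1)^{|v|}v(\de w).\]
The letters $a,e,b$ replace the letters $-,0,+$ of \cite{Coin}, so that they
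cannot be mistaken for signs or coefficients. The \emph{atom} $\langle w\rangle$
of a word $w$ is the unique element $z$ of $\nu Q^n$ such that $z_{|w|}^\pm=w$,
$z_k^\pm=0$ for $k>|w|$, and $z_k^-$ and $z_k^+$ have disjoint supports for $k<|w|$.

Let $I^n$ be the $\omega$-category freely generated by the faces of the $n$-cube,
as in \cite{Coin} or \cite[Theorem 1.3]{ABS}.

\begin{thm}[{\cite[Example 3.10 and Theorem 6.1]{Steiner}, \cite[Section 3]{Thin}}]
\label{steiner}
There is an isomorphism $I^n\cong\nu Q^n$ which takes each face of the cube to
the atom of the corresponding word.
\end{thm}

\subsection*{Notation}
We identify $I^n$ with $\nu Q^n$. An \emph{$n$-cube} of an $\omega$-category $\C$
is an $\omega$-functor $x:I^n\to\C$, and its \emph{interior} is
$x(0_n)=x\langle e^n\rangle$. For a morphism $f:K\to Q^n$ we abbreviate
$x\circ\nu f$ to $xf$. The morphism $\delta_i:Q^{n-1}\to Q^n$ inserts the letter
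$a$ in position $i$, so the negative faces of $x$ are $\de_i^-x=x\delta_i$.

\subsection{The globe}

For $n\geq 1$, let $D_n$ have basis elements $\sigma_k,\tau_k$ in each degree
$k<n$ and one basis element $c_n$ in degree $n$. Inside $D_n$ we set
$\sigma_n=\tau_n=c_n$ and $\sigma_{-1}=\tau_{-1}=0$. The differential is
\[\de\sigma_k=\de\tau_k=\tau_{k-1}-\sigma_{k-1}\qquad(0\leq k\leq n).\]
Thus $D_1=Q$. Put
$A_n=(\sigma_0,\tau_0,\dots,\sigma_{n-1},\tau_{n-1},c_n,c_n,0,0,\dots)\in\nu D_n$.

\begin{lem}\label{globe}
An $\omega$-functor defined on $\nu D_n$ is determined by its value at $A_n$.
\end{lem}

\begin{proof}
We check that every $z\in\nu D_n$ has the form $d_k^\alpha A_n$. A nonzero
positive $(k+1)$-chain has boundary $r(\tau_k-\sigma_k)$, where $r>0$ is the sum
of its coefficients. Suppose that $z_k^-$ and $z_k^+$ are basis elements, as is
the case for $k=0$. If they are equal, all later terms of $z$ vanish. If not,
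then $z_k^-=\sigma_k$, $z_k^+=\tau_k$, and $z_{k+1}^\pm$ are again basis elements.
The first case occurs for some $k\leq n$.
\end{proof}

\section{The reduced branching complex}\label{reduced}

\begin{defn}[\cite{Coin}]
An $n$-cube $x$ of $\C$ is \emph{branching} if $x(u)$ has dimension $1$ for every
$1$-morphism $u$ of $I^n$ which starts at $a^n$. The set of branching $n$-cubes is
written $\omega Cat(I^n,\C)^-$. The free abelian groups on these sets form a
chain complex, with differential $\de^-=\sum_i(-1)^{i+1}\de_i^-$.

An $n$-cube $x$ is \emph{thin} if $\dim x(0_n)<n$. Let $M_n^-(\C)$ be the subgroup
spanned by the thin branching $n$-cubes. The \emph{reduced branching complex} is
\[\CR_n^-(\C)=\Z\omega Cat(I^n,\C)^-\big/\big(M_n^-(\C)+\de^-M_{n+1}^-(\C)\big).\]
Two branching cubes are \emph{T-equivalent}, written $x\sim_T y$, if they have the
same class in $\CR_n^-(\C)$.
\end{defn}

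In \cite{Coin} the $\omega$-category $\C$ is assumed to be non-contracting. We
shall not need this hypothesis.

The \emph{initial vertices} of $Q^n$, $D_n$ and $Q\ot D_n$ are $a^n$, $\sigma_0$
and $a\ot\sigma_0$ respectively.

\begin{defn}
A morphism between two of these complexes is \emph{branching} if it sends the
initial vertex, and no other vertex, to the initial vertex.
\end{defn}

The $\delta_i$ are branching. Branching morphisms are closed under composition
and under $f\mapsto 1\ot f$, where $1$ is the identity of $Q$.

\begin{lem}\label{pullback}
Let $x$ be a branching $n$-cube and let $f:Q^m\to Q^n$ be a branching morphism.
Then $xf$ is a branching $m$-cube. It is thin if $f(e^m)=0$.
\end{lem}

\begin{proof}
Let $u$ be a $1$-morphism of $I^m$ which starts at $a^m$. Every edge raises the
number of letters $b$ by one, so $u$ ends at a different vertex. Hence $\nu f(u)$
starts at $a^n$ and ends at a different vertex. It is therefore a $1$-morphism,
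and so is its image under $x$. If $f(e^m)=0$, then $\nu f\langle e^m\rangle$ has
dimension less than $m$, and so has its image under $x$.
\end{proof}

\section{About the negative folding operator}\label{folding}

For $u\in\C$ of dimension at most $n$, Gaucher \cite{Gau,Coin} defines an $n$-cube
$\square_n^-(u)$, naturally in $\C$. It has interior $u$, which determines it for
$n\leq1$. For $n\geq2$ its faces are prescribed by
\begin{align*}
\de_i^-\square_n^-&=\square_{n-1}^-d_{n-1}^{(-)^i},\qquad
\de_i^+\square_n^-=\epsilon_{n-1}\de_{n-1}^+\square_{n-1}^-s_{n-1}
&&(i=n-1,n),\\
\de_i^\pm\square_n^-&=\Gamma_{n-2}^-\de_i^\pm\square_{n-1}^-s_{n-1}
&&(i\leq n-2),
\end{align*}
where $\de_i^+$, $\epsilon_i$ and $\Gamma_i^-$ are the positive faces, degeneracies
and connections of the cubical nerve. The \emph{negative folding operator} is
\[\Phi_n^-(x)=\square_n^-(x(0_n)).\]
By definition, $\Phi_n^-(x)$ has the same interior as $x$. The only other
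property we use is the following one. It is noted in \cite{Coin} and is needed
for the theorem to make sense; we include the verification.

\begin{lem}\label{internal}
If $x$ is a branching $n$-cube with $n\geq1$, then so is $\Phi_n^-(x)$.
\end{lem}

\begin{proof}
For $n\geq2$, every edge issuing from $a^n$ lies in one of the last two negative
faces. By the first formula above and induction on $n$, the cube $\square_n^-(u)$
sends each such edge to $s_1u$ or $t_1u$. The same then holds for every path
issuing from $a^n$. Indeed, by naturality we may take $u$ to be the generator of
the free $\omega$-category on one $n$-morphism, where $s_1u$ and $t_1u$ can be
followed only by the $0$-morphism $t_0u$. Now let $u=x(0_n)$. Then $s_1u$ and $t_1u$
are the images under $x$ of $1$-morphisms starting at $a^n$, so they have
dimension $1$.
\end{proof}

\section{Elementary moves and chain homotopies}\label{moves}

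\begin{defn}
Let $f,g:Q^n\to Q^n$ be branching morphisms. An \emph{elementary move} from $f$ to
$g$ is a branching morphism $Y:Q^{n+1}\to Q^n$ such that, for some $j$,
\[Y\delta_j=f,\qquad Y\delta_{j+1}=g,\qquad
Y\delta_i(e^n)=0\quad\text{for }i\neq j,j+1.\]
We write $\approx$ for the equivalence relation generated by elementary moves.
\end{defn}

\begin{lem}\label{shift}
If $f\approx g$, then $xf\sim_T xg$ for every branching $n$-cube $x$, and
$1\ot f\approx 1\ot g$.
\end{lem}

\begin{proof}
It is enough to consider one elementary move $Y$. We have $Y(e^{n+1})=0$, because
$Q^n$ is zero in degree $n+1$. By Lemma~\ref{pullback}, $xY$ is a thin branching
cube and
\[\de^-(xY)\equiv(-1)^{j+1}(xf-xg)\pmod{M_n^-(\C)}.\]
This gives the first claim. For the second, $1\ot Y$ is an elementary move with
index $j+1$, since $(1\ot Y)\delta_{i+1}=1\ot Y\delta_i$ and
$(1\ot Y)\delta_1(e^{n+1})=a\ot Y(e^{n+1})=0$.
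\end{proof}

\subsection*{Notation}
Let $\gamma:Q^2\to Q$ be the connection. It is the branching morphism
\[aa\mapsto a,\qquad ab,\,ba,\,bb\mapsto b,\qquad ae,\,ea\mapsto e,\qquad
be,\,eb,\,ee\mapsto0.\]
For $1\leq j\leq n$, let $\gamma_j:Q^{n+1}\to Q^n$ apply $\gamma$ to the letters in
positions $j$ and $j+1$. Let $\pi_j$ be the linear map which fixes the words
beginning with $a^j$ and sends all other words to zero; in particular $\pi_0$ is
the identity. One reads off
\begin{equation}\label{relations}
\gamma_j\delta_j=\gamma_j\delta_{j+1}=\mathrm{id},\qquad
\pi_j\delta_j=\delta_j\pi_{j-1},\qquad
\pi_j\delta_{j+1}=\delta_{j+1}\pi_j.
\end{equation}
The map $\pi_j$ is not a chain map, but its defect
\[\rho_j=\de\pi_j-\pi_j\de\]
is positive. To see this, consider a word $vw$ where $v$ has length $j$. If
$v=a^j$, then $\rho_j(vw)=0$. Otherwise $\rho_j(vw)=-\pi_j((\de v)w)$. This equals
$a^jw$ when $v$ consists of one letter $e$ and $j-1$ letters $a$, and it is zero in
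all other cases.

\begin{prop}\label{prism}
Let $f,g:Q^n\to Q^n$ be branching morphisms, with $n\geq1$. Suppose that
\[g-f=\de H+H\de,\]
where $H$ is a positive linear map of degree $+1$ which vanishes on $a^n$ and on
all chains of degree $\geq n-1$. Then $f\approx g$.
\end{prop}

\begin{proof}
Define chain maps
\begin{align*}
f_j&=g-\de H\pi_j-H\pi_j\de\ :\ Q^n\to Q^n&&(0\leq j\leq n),\\
Y_j&=g\gamma_j-\de H\gamma_j\pi_j-H\gamma_j\pi_j\de\ :\ Q^{n+1}\to Q^n&&(1\leq j\leq n).
\end{align*}
Then $f_0=f$, and $f_n=g$ because $H(a^n)=0$. We show that $Y_j$ is an elementary
move from $f_{j-1}$ to $f_j$.

Substituting $\de H=g-f-H\de$ gives
\[Y_j=f\gamma_j\pi_j+g\gamma_j(\mathrm{id}-\pi_j)+H\gamma_j\rho_j.\]
All three terms are positive. On each vertex, $Y_j$ agrees with $f\gamma_j$ or with
$g\gamma_j$. So $Y_j$ is a branching morphism.

By \eqref{relations}, $Y_j\delta_j=f_{j-1}$ and $Y_j\delta_{j+1}=f_j$. In
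particular the $f_j$ are branching morphisms.

Finally let $w=\delta_i(e^n)$ with $i\neq j,j+1$. Since $w$ has degree $n$ and $H$
vanishes in degrees $n-1$ and $n$, the definition of $Y_j$ gives
$Y_j(w)=g\gamma_j(w)$. This is zero, because $w$ has the letters $ee$ in positions
$j$ and $j+1$.
\end{proof}

\section{Folding the cylinder over a globe}\label{globes}

Fix $m\geq1$. In $Q\ot D_m$ we omit the tensor sign, so that for $z\in D_m$
\[\de(az)=a\,\de z,\qquad\de(bz)=b\,\de z,\qquad\de(ez)=bz-az-e\,\de z.\]
For $0\leq k\leq m$ put
\[S_k=a\sigma_k+e\tau_{k-1},\qquad T_k=b\tau_k+e\sigma_{k-1}.\]
Then $\de S_k=\de T_k=T_{k-1}-S_{k-1}$ for $k\geq1$, and $\de(ec_m)=T_m-S_m$. So
there is an injective branching morphism
\[\kappa:D_{m+1}\to Q\ot D_m,\qquad
\sigma_k\mapsto S_k,\quad\tau_k\mapsto T_k\quad(k\leq m),\qquad c_{m+1}\mapsto ec_m.\]
Define a positive linear map $h$ of degree $+1$ on $Q\ot D_m$ by
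\[h(a\tau_k)=e\tau_k,\qquad h(b\sigma_k)=b\tau_{k+1}\qquad(0\leq k<m),\]
and by $h=0$ on all other basis elements. Note that $h$ vanishes on $a\sigma_0$
and in degrees $\geq m$.

\begin{prop}\label{cylinder}
There is a branching morphism $q:Q\ot D_m\to D_{m+1}$ such that
$\kappa q-\mathrm{id}=\de h+h\de$.
\end{prop}

\begin{proof}
We evaluate the chain map $\mathrm{id}+\de h+h\de$ on every basis element $z$.
\[
\begin{array}{ll|c|c|c}
z&&\de hz&h\de z&z+\de hz+h\de z\\ \hline
a\sigma_k&(0\leq k\leq m)&0&e\tau_{k-1}&S_k\\
a\tau_k&(0\leq k<m)&b\tau_k-a\tau_k-e\tau_{k-1}+e\sigma_{k-1}&e\tau_{k-1}&T_k\\
e\sigma_k&(0\leq k<m)&0&b\tau_{k+1}&T_{k+1}\\
e\tau_k&(0\leq k<m)&0&-e\tau_k&0\\
ec_m&&0&0&ec_m\\
b\sigma_0&&b\tau_0-b\sigma_0&0&T_0\\
b\tau_0&&0&0&T_0\\
b\sigma_k&(0<k<m)&b\tau_k-b\sigma_k&-b\tau_k&0\\
b\tau_k&(0<k\leq m)&0&-b\tau_k&0
\end{array}
\]
Each entry of the last column is zero or the image under $\kappa$ of a basis
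element. The map therefore has the form $\kappa q$ with $q$ positive, and $q$ is a
chain map because $\kappa$ is injective. It sends $a\sigma_0$ to $\sigma_0$ and the
other three vertices to $\tau_0$, so it is a branching morphism.
\end{proof}

\section{Comparison of two branching cubes with the same interior}\label{comparison}

Define branching morphisms $\iota_n:D_n\to Q^n$ and $p_n:Q^n\to D_n$ by
$\iota_1=p_1=\mathrm{id}$ and
\[\iota_{m+1}=(1\ot\iota_m)\,\kappa,\qquad p_{m+1}=q\,(1\ot p_m).\]

\begin{prop}\label{retract}
For every $n\geq1$, we have $\nu\iota_n(A_n)=\langle e^n\rangle$ and
$\mathrm{id}_{Q^n}\approx\iota_np_n$.
\end{prop}

\begin{proof}
Both statements are clear for $n=1$. Assume them for $n=m$.

We have $\iota_{m+1}(c_{m+1})=e^{m+1}$. For $k\leq m$, the chains
\[\iota_{m+1}(\sigma_k)=a\,\iota_m(\sigma_k)+e\,\iota_m(\tau_{k-1}),\qquad
\iota_{m+1}(\tau_k)=b\,\iota_m(\tau_k)+e\,\iota_m(\sigma_{k-1})\]
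have disjoint supports, because $\iota_m(\tau_{k-1})$ and $\iota_m(\sigma_{k-1})$
do. So $\nu\iota_{m+1}(A_{m+1})$ is the atom $\langle e^{m+1}\rangle$.

By Lemma~\ref{shift}, $\mathrm{id}_{Q^{m+1}}\approx1\ot\iota_mp_m$. By
Proposition~\ref{cylinder},
\[\iota_{m+1}p_{m+1}-1\ot\iota_mp_m=\de H+H\de,\qquad\text{where }
H=(1\ot\iota_m)\,h\,(1\ot p_m).\]
The map $H$ is positive, and it vanishes on $a^{m+1}$ and in degrees $\geq m$.
Proposition~\ref{prism} now gives $1\ot\iota_mp_m\approx\iota_{m+1}p_{m+1}$.
\end{proof}

\begin{thm}\label{main}
Let $\C$ be an $\omega$-category and let $x,y\in\omega Cat(I^n,\C)^-$, with
$n\geq1$. If $x(0_n)=y(0_n)$, then $x\sim_T y$.
\end{thm}

\begin{proof}
By Proposition~\ref{retract}, the $\omega$-functors $x\iota_n$ and $y\iota_n$ take
the same value at $A_n$. By Lemma~\ref{globe} they are equal.
Proposition~\ref{retract} and Lemma~\ref{shift} then give
\[x\sim_T x\iota_np_n=y\iota_np_n\sim_T y.\qedhere\]
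\end{proof}

\begin{cor}[Gaucher {\cite[Section 8]{Coin}}]\label{identity}
Let $n\geq2$. Every $x\in\omega Cat(I^n,\C)^-$ is T-equivalent to $\Phi_n^-(x)$.
Consequently $\Phi_n^-$ induces the identity of $\CR_n^-(\C)$.
\end{cor}

\begin{proof}
The cube $\Phi_n^-(x)$ is branching by Lemma~\ref{internal}, and it has the same
interior as $x$. So Theorem~\ref{main} applies. The linear extension of $\Phi_n^-$
therefore differs from the identity by a map with values in
$M_n^-(\C)+\de^-M_{n+1}^-(\C)$. Hence it passes to the quotient, where it is the
identity.
\end{proof}

\begin{rem}
The proof also gives the naturality which is pointed out after the theorem in
\cite{Coin}. The identity of $Q^n$ is joined to $\iota_np_n$ by $2+3+\dots+n$
elementary moves which do not depend on $x$, and
$\Phi_n^-(x)=x\circ\Phi_n^-(\mathrm{id}_{I^n})$. Thus
$\Phi_n^-(x)-x=\mu+\de^-\mu'$, where $\mu\in M_n^-(\C)$ and
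$\mu'\in M_{n+1}^-(\C)$ are the images under $x$ of fixed combinations of thin
cubes of $I^n$.
\end{rem}

\subsection*{What the formulas mean}

The corner of an $n$-cube at its initial vertex is an $(n-1)$-simplex, and a
homotopy between two such corners is a prism. The cubes $Y_1,\dots,Y_n$ of
Proposition~\ref{prism} play the part of the $n$ simplices in the usual
triangulation of this prism. The intermediate map $f_j$ equals $f$ on the face of
the words beginning with $a^j$. Elsewhere it equals $g$, except that the homotopy
is added along the cells which leave that face.

For $n=2$ the homotopy is $ab\mapsto eb$, $ba\mapsto be$, and the maps
$f_0,f_1,f_2$ represent the identity, ${}^v\psi_1^-$ and $\Phi_2^-$. For $n\geq3$
the map $\iota_np_n$ no longer represents $\Phi_n^-$: it gathers the source and
the target of a cube on the first two negative faces, whereas $\Phi_n^-$ uses the
last two. Theorem~\ref{main} makes it unnecessary to relate the two maps by any
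calculation.

\begin{thebibliography}{99}

\bibitem{ABS} F.~A. Al-Agl, R.~Brown and R.~Steiner, \emph{Multiple categories:
the equivalence of a globular and a cubical approach}, Adv. Math. 170 (2002),
71--118.

\bibitem{AM} D.~Ara and G.~Maltsiniotis, \emph{Un th\'eor\`eme A de Quillen pour
les $\infty$-cat\'egories strictes II : la preuve $\infty$-cat\'egorique},
arXiv:1804.03241.

\bibitem{BH} R.~Brown and P.~J. Higgins, \emph{On the algebra of cubes}, J. Pure
Appl. Algebra 21 (1981), 233--260.

\bibitem{Campion} T.~Campion, \emph{Cubes are dense in
$(\infty,\infty)$-categories}, preprint, 2022.

\bibitem{Gau} P.~Gaucher, \emph{Homotopy invariants of higher dimensional
categories and concurrency in computer science}, Math. Structures Comput. Sci. 10
(2000), 481--524.

\bibitem{Coin} P.~Gaucher, \emph{Combinatorics of branchings in higher dimensional
automata}, Theory Appl. Categ. 8 (2001), 324--376; arXiv:math/9912059.

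\bibitem{sglob} P.~Gaucher, \emph{About the globular homology of higher
dimensional automata}, arXiv:math/0002216.

\bibitem{HDA} E.~Goubault, \emph{The geometry of concurrency}, PhD thesis, 1995.

\bibitem{Pratt} V.~Pratt, \emph{Modeling concurrency with geometry}, Proc. 18th
ACM Symposium on Principles of Programming Languages (1991), 311--322.

\bibitem{Steiner} R.~Steiner, \emph{Omega-categories and chain complexes},
Homology Homotopy Appl. 6 (2004), 175--200.

\bibitem{Thin} R.~Steiner, \emph{Thin fillers in the cubical nerves of
omega-categories}, Theory Appl. Categ. 16 (2006), 144--173.

\end{thebibliography}

\end{document}
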